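# Standing Swells Substantiated: Stable Waves at Arbitrarily Strong Forcing in the Two-Scale Lorenz '96 Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the two-scale Lorenz '96 model show windows of stable waves whose edges oscillate with the number $I$ of slow variables. We prove that such windows exist at every sufficiently large forcing $F$, for any fixed scale parameters, any coupling below an explicit bound, and every $I\ge4$ other than $6,7,12$. The window contains on the order of $\sqrt F$ consecutive values of the number $J$ of fast variables per site, and we locate its edges up to a bounded error. As $J$ decreases, the stable state changes from a westward wave, through standing waves of finite amplitude, to an eastward wave. The edges depend on the coupling $h$ through $h^2J$ and oscillate in $I$ with asymptotic period $4.767\ldots$

## 1. Introduction

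Forecasting methods are usually tried on small chaotic systems before they are trusted with the atmosphere. It therefore matters where in parameter space such a system has regular attractors. A favourite example is the ring of Lorenz [1996],

$$\dot x_m=x_{m-1}(x_{m+1}-x_{m-2})-x_m+F,\qquad m\in\mathbb Z/I. \tag{1}$$

Lorenz also attached a block of $J$ fast variables to each slow one:

$$\dot x_m=x_{m-1}(x_{m+1}-x_{m-2})-x_m+F-\frac{hc}{b}\sum_{n\in\text{block }m}y_n, \tag{2}$$

$$\dot y_n=cb\,y_{n+1}(y_{n-1}-y_{n+2})-cy_n+\frac{hc}{b}x_{\lceil n/J\rceil},\qquad n\in\mathbb Z/IJ. \tag{3}$$

The constants $h,b,c$ are positive, and the customary choice is $h=1$, $b=c=10$.

Frank *et al.* [2014] integrated Eqs. (2)–(3) for $F\le18$ and $I,J\le50$. In a range of $J$ they found regular waves about five sites long in place of chaos. The range moved to larger $J$ as $F$ grew, its edges oscillated with $I$, and varying $h$ had much the same effect as varying $J$. These findings are numerical. Abramov [2012] studied the suppression of slow chaos by fast variables in a related model, and Carlu *et al.* [2019] organized their Lyapunov computations by the ratio $Jc/b^2$.

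The closest rigorous results concern Eq. (1). Van Kekem & Sterk [2018] proved that its first Hopf bifurcation is supercritical, with a wavelength tending to $2\pi/\arccos\frac14$. Kerin & Engler [2022] computed normal forms by Fourier methods, as we shall. These results give small stable waves for $F$ near $1$. We know of no proof of stable waves for Eqs. (2)–(3), or of stable waves at large forcing in either model.

In this study we give such a proof for Eqs. (2)–(3). It covers $b=c=10$ with $h\le0.08$ and all large $F$. It does not cover $h=1$, where the fast variables have an instability of their own. Section 2 sets up estimates that are uniform in $J$. Section 3 states and proves the results, and Section 4 discusses their scope. Three auxiliary lemmas are proved in the Appendix.

## 2. Methods

**Parameters.** Equations (2)–(3) have the rest state $x_m=X$, $y_n=hX/b$, where

$$X=\frac F{1+\kappa},\qquad \kappa=\frac{h^2cJ}{b^2}.$$

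We put $\Omega=\sqrt{c\kappa}$, $\varepsilon=1/\Omega$ and $\delta=\sqrt\varepsilon$. We fix $I,b,c,h$ and let $J$ grow, so $J^{-1/2}$ is a constant multiple of $\varepsilon$. Implied constants never depend on $J$ or $F$.

Let $p(q)=e^{iq}-e^{-2iq}$, so that $\operatorname{Re}p(q)=\frac98-2(\cos q-\frac14)^2$. Let $k$ maximize $\operatorname{Re}p$ among the multiples of $2\pi/I$ in $[0,\pi]$. Write $p(k)=f+ig$ and $s=\cos k$. Then

$$f=(1-s)(1+2s),\qquad g=(1+2s)\sqrt{1-s^2},\qquad |p(k)|^2=2(1-s)(1+2s)^2.$$

**Lemma 1.** *If $I\ge4$ and $I\notin\{6,7,12\}$, then $k$ is unique and $0\le s\le0.42$. In particular $f,g\ge1$.*

We assume throughout that $I$ is as in Lemma 1 and that

$$h(1+c)<\tfrac89f. \tag{4}$$

Define the positive constants

$$X_0=\frac{1+c}f,\qquad K=\frac{2fg}3,\qquad R=\frac{3cX_0}{2f},$$

$$\sigma=\frac{|p(k)|^2}{18}\Big[4(3-2s-4s^2)+c\,(12-17s-16s^2)\Big]. \tag{5}$$

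We work in the strip

$$|fX-1-c|\le2KR\,\varepsilon. \tag{6}$$

**Block means.** Put $u=x-X$ and $w=y-hX/b$, and define

$$(\mathcal Au)_m=u_{m+1}-u_{m-2},\qquad B(u)_m=u_{m-1}(\mathcal Au)_m,$$

$$(\tilde{\mathcal A}w)_n=w_{n-1}-w_{n+2},\qquad \tilde B(w,w')_n=w_{n+1}(\tilde{\mathcal A}w')_n.$$

Let $E:\mathbb R^I\to\mathbb R^{IJ}$ be the Euclidean isometry $(Eu)_n=u_{\lceil n/J\rceil}/\sqrt J$. The model becomes

$$\dot u=(X\mathcal A-1)u+B(u)-\Omega E^{\mathsf T}w,\qquad \dot w=c(hX\tilde{\mathcal A}-1)w+cb\tilde B(w,w)+\Omega Eu.$$

Split $w=E\zeta+v$ with $E^{\mathsf T}v=0$. The entries of $E\zeta$ are $O(\varepsilon|\zeta|)$. The vectors $\tilde{\mathcal A}E\zeta$ and $\tilde{\mathcal A}^{\mathsf T}E\zeta$ are supported on at most $3I$ sites. Also $|E^{\mathsf T}\phi|\le J^{-1/2}|\phi|_{\ell^1}$ for every $\phi$. Hence

$$\dot\zeta=\Omega u-c\zeta+[\varepsilon^2\zeta,\ \varepsilon v,\ \varepsilon^3\zeta^2,\ \varepsilon\zeta v,\ \varepsilon v^2],\qquad \dot v=L_1v+[\varepsilon\zeta,\ \varepsilon^2\zeta^2,\ \varepsilon\zeta v,\ v^2].$$

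Each bracket lists linear and bilinear terms together with the order of their norms. The operator $L_1$ is the compression of $c(hX\tilde{\mathcal A}-1)$ to $\ker E^{\mathsf T}$. The symbol of $\tilde{\mathcal A}$ is $p(-q)$, so

$$\langle L_1v,v\rangle\le-c\,(1-\tfrac98hX)|v|^2.$$

By (4) and (6), this is uniformly negative for small $\varepsilon$.

Now set $(u,\zeta)=Z/\delta$ and $v=\delta V$. We obtain

$$\dot Z=L_0Z+\delta^{-1}\mathcal B(Z)+O_1(\delta^4)+O_2(\delta^3),\qquad \dot V=L_1V+L_2Z+O_2(\delta). \tag{7}$$

Here $\mathcal B(u,\zeta)=(B(u),0)$ and $\|L_2\|=O(1)$. The symbol $O_1(\alpha)$ denotes a linear map of $(Z,V)$ with norm $O(\alpha)$. The symbol $O_2(\alpha)$ denotes a map with no constant or linear part whose derivatives of each order are $O(\alpha)$ on the unit ball.

**Linear modes.** On the Fourier mode $e_q=(e^{iqm})_m$, the operator $L_0$ acts by

$$\begin{pmatrix}Xp(q)-1&-\Omega\\ \Omega&-c\end{pmatrix}.$$

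Its eigenvalues are $\lambda(q)$ and $\overline{\lambda(-q)}$, where

$$\lambda(q)=i\Omega+\tfrac12\big(Xp(q)-1-c\big)-\tfrac{i\varepsilon}8\big(Xp(q)-1+c\big)^2+O(\varepsilon^3).$$

The eigenvectors are $(1,\mp i)+O(\varepsilon)$, so the eigenbasis is uniformly well conditioned. We normalize eigenvectors to have first component $e_q$.

Choose $\gamma>0$ so that $\operatorname{Re}\lambda(q)\le-2\gamma$ for $q\ne\pm k$ and $\langle L_1v,v\rangle\le-2\gamma|v|^2$. Delete the term $O_1(\delta^4)$ from the linearization of (7). What remains is triangular. For $\operatorname{Re}\lambda\ge-\gamma$ its resolvent is $O(1+1/d)$, where $d$ is the distance from $\lambda$ to $\lambda(\pm k)$ and their conjugates. These four points stay a fixed distance apart.

By a Neumann series, the true linearization $\mathcal L$ therefore has exactly four eigenvalues in that half-plane. They are $\lambda_\pm=\lambda(\pm k)+O(\varepsilon^2)$ and their conjugates. The corresponding projections and reduced resolvents also change by $O(\varepsilon^2)$. Since $KR=cX_0g$,

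$$\mu_\pm:=\operatorname{Re}\lambda_\pm=\tfrac12(fX-1-c)\pm\tfrac12KR\varepsilon+O(\varepsilon^2),\qquad \operatorname{Im}\lambda_\pm=\Omega\pm\tfrac12X_0g+O(\varepsilon). \tag{8}$$

**Invariant graphs.** We use the classical integral manifold theorem [Hale, 1969; Carr, 1981] in a form that records the uniformity of its constants.

**Lemma 2.** *Given $n\ge1$ and $\gamma>0$, there is $\eta_0>0$ with the following property. Consider*

$$\dot z=\omega+D_1z+\varphi(z,\xi),\qquad \dot\xi=D_2\xi+\chi(z,\xi),$$

*where $D_1$ is skew and $\langle D_2\xi,\xi\rangle\le-\gamma|\xi|^2$. The variable $z$ ranges over a Euclidean space, or over a torus with $D_1=0$. Suppose that $\varphi,\chi$ have $C^{n+1}$ norms at most $\eta_0$ on $\{|\xi|\le1\}$.*

*Then the largest invariant subset of $\{|\xi|\le1\}$ is a graph $\xi=\psi(z)$ with $\|\psi\|_{C^n}\le1$, and it attracts exponentially. A compact invariant set that is asymptotically stable within the graph is asymptotically stable in the whole space. The number $\eta_0$ does not depend on $\omega,D_1,D_2$ or the dimensions.*

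## 3. Results

We measure the two growth rates by $\nu_\pm=\mu_\pm/(\sigma\varepsilon^2)$. "Westward" means toward decreasing $m$.

**Theorem.** *Fix $I\ge4$ with $I\notin\{6,7,12\}$, fix $b,c,h>0$ satisfying (4), and fix a small $\eta>0$. For all sufficiently large $J$ and all $F$ in the strip (6), Eqs. (2)–(3) have the following asymptotically stable invariant sets.*

- **(0)** *If $\nu_+<0$: the rest state.*
- **(W)** *If $\eta\le\nu_+\le R-\eta$: a periodic westward wave, with $r_+=\nu_+(1+o(1))$ and $r_-=0$.*
- **(S)** *If $\nu_+\ge R+\eta$ and $\nu_-\le R-\eta$: a two-torus, with $r_\pm=\mp\mu_\mp/(K\varepsilon)+O(\varepsilon)$. Both $r_\pm$ are positive, and $r_++r_-=R+O(\varepsilon)$.*
- **(E)** *If $R+\eta\le\nu_-\le\Omega^{1-\eta}$: a periodic eastward wave, with $r_-=\nu_-(1+o(1))$ and $r_+=0$.*

*In the last three cases the solutions on the invariant set satisfy*

$$x_m(t)=X+2\sqrt{r_+}\cos(km+\theta_+)+2\sqrt{r_-}\cos(km-\theta_-)+o\big(\sqrt{r_++r_-}\big), \tag{9}$$

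*with $\dot\theta_\pm=\Omega\pm\frac12X_0g+o(1)$. The periodic orbits are exact travelling waves: $x_{m+1}(t)=x_m(t+\tau)$ for some $\tau$.*

We next fix $F$ and vary $J$, as in the simulations. Put

$$\kappa_\pm=\frac{fF}{1+c}\pm\frac gf\sqrt{\frac{cfF}{1+c}}. \tag{10}$$

**Corollary.** *There is a constant $C$ such that the following hold for every sufficiently large $F$, with $\kappa=h^2cJ/b^2$.*

1. *If $\kappa_++C\le\kappa\le\kappa_++\frac14(\kappa_+-\kappa_-)$, the rest state is asymptotically stable.*
2. *If $\kappa_-+C\le\kappa\le\kappa_+-C$, there is an asymptotically stable torus of the form (9), with*
$$r_+=R\,\frac{\kappa-\kappa_-}{\kappa_+-\kappa_-}+O(\varepsilon),\qquad r_-=R-r_++O(\varepsilon).$$
3. *If $\kappa_--F^{1/2-\eta}\le\kappa\le\kappa_--C$, there is an asymptotically stable periodic eastward wave.*

*Case (W) lies within $O(1)$ of $\kappa=\kappa_+$. For every large $J$ it occurs on an interval of $F$.*

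*Proof.* Let $\kappa_0=fF/(1+c)$ and suppose $\kappa-\kappa_0=O(\sqrt F)$. Then $\Omega=\sqrt{c\kappa_0}+O(1)$ and

$$fX-1-c=-c(1+c)\varepsilon^2\big(\kappa-\kappa_0+O(1)\big).$$

So (6) holds in all three ranges, and (8) gives

$$\nu_\pm=\frac{c(1+c)}{2\sigma}(\kappa_\pm-\kappa)+O(1).$$

Now apply the Theorem. The last assertion follows from the continuity of $\nu_+$ in $F$. ∎

At the centre of the window $r_+\approx r_-\approx R/2$, and (9) becomes

$$x_m-X\approx\sqrt{8R}\,\cos\frac{\theta_++\theta_-}2\,\cos\Big(km+\frac{\theta_+-\theta_-}2\Big).$$

This is a standing wave of frequency about $\Omega$ whose nodes drift westward at speed about $X_0g/2k$. Its amplitude does not tend to zero as $F\to\infty$.

To leading order the edges (10) depend on $I$ through $f$. Let $\Lambda=2\pi/\arccos\frac14=4.767\ldots$, and let $\|\cdot\|$ denote distance to the nearest integer. Expanding the cosine at $\arccos\frac14$ gives

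$$f=\frac98-\frac{15\pi^2}{2I^2}\,\Big\|\frac I\Lambda\Big\|^2+O(I^{-3}),\qquad \frac{2\pi}k=\Lambda+O(I^{-1}). \tag{11}$$

Thus the edges oscillate in $I$ with period $\Lambda$ and with relative amplitude of order $I^{-2}$.

We prove the Theorem in five steps.

**Step 1: removing the large quadratic term.** We solve

$$DT(Y)L_0Y-L_0T(Y)=\mathcal B(Y)$$

for a quadratic map $T$. In the eigenbasis of $L_0$, every divisor is an odd multiple of $i\Omega$ plus $O(1)$. So $T$ exists and $\|T\|=O(\varepsilon)$. The substitution $Z=Y+\delta^{-1}T(Y)$ turns (7) into

$$\dot Y=L_0Y+\mathcal C(Y)+\mathcal H(Y)+O_1(\delta^4)+O_2(\delta^3),\qquad \dot V=L_1V+L_2Y+O_2(\delta). \tag{12}$$

Here $\mathcal C(Y)=\Omega\,D\mathcal B(Y)T(Y)$ is a bounded cubic map. The analytic map $\mathcal H$ starts in degree four, and its part of degree $n$ is $O(\delta^{n-3})$. All nonlinear terms are now bounded uniformly in $J$.

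**Step 2: the normal form.** Fix a large order $N$. We seek a polynomial map $W(a_+,\bar a_+,a_-,\bar a_-)$ into $(Y,V)$-space, with the critical eigenvectors as its linear part, and polynomials $\Phi_\pm$ without constant term. We require $W$ to carry

$$\dot a_\pm=a_\pm\big(\lambda_\pm+\Phi_\pm(\rho_+,\rho_-)\big),\qquad \rho_\pm=|a_\pm|^2, \tag{13}$$

to (12) through degree $N$.

Consider a monomial $a^\alpha$, and let $n_\pm$ be the power of $a_\pm$ minus the power of $\bar a_\pm$. Its coefficient $W_\alpha$ is found by inverting $\alpha\cdot\lambda-\mathcal L$ on terms already determined, where

$$\alpha\cdot\lambda=i(n_++n_-)\Omega+\tfrac i2(n_+-n_-)X_0g+O(\varepsilon).$$

The resolvent is bounded at this point unless $(n_+,n_-)$ is $\pm(1,0)$ or $\pm(0,1)$. In those resonant cases we put the component along the corresponding eigenvector into $\Phi_\pm$, give $W_\alpha$ no such component, and use the bounded reduced resolvent.

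By induction on the degree, all coefficients are bounded. They change by $O(\delta^3)$ if we delete $O_1(\delta^4)+O_2(\delta^3)$ from (12). The $Y$-equation is then autonomous. Up to $O(\delta^3)$, we may therefore compute $\Phi_\pm$ from

$$\dot Y=L_0Y+\mathcal C(Y)+\mathcal H(Y). \tag{14}$$

**Step 3: the coefficients.** The interaction of $e_q$ and $e_{q'}$ in $B$ is $S(q,q')e_{q+q'}$, where

$$S(q,q')=e^{-iq}p(q')+e^{-iq'}p(q)=2\cos(q-q')-2e^{-3i(q+q')/2}\cos\tfrac{q-q'}2.$$

Also $B(e_q)=\frac12S(q,q)e_{2q}$. In particular

$$S(k,0)=p(k),\qquad S(k,-k)=-2f,\qquad \tfrac12S(k,k)S(-k,2k)=-|p(k)|^2.$$

Put

$$\Delta(\lambda,q)=\lambda+1-Xp(q)+\frac{\Omega^2}{\lambda+c}.$$

The first component of $(\lambda-L_0)^{-1}(e_q,0)$ is $e_q/\Delta(\lambda,q)$. The component of $(e_q,0)$ along the eigenvector for $\lambda(q)$ is the residue $1/\partial_\lambda\Delta(\lambda(q),q)$.

*Self-interaction.* With $\lambda=\lambda(k)$, the coefficient of $\rho_+$ in $\Phi_+$ is

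$$\Gamma=-\frac{\Omega}{\partial_\lambda\Delta(\lambda,k)}\left[\frac{2fp(k)}{\Delta(2\operatorname{Re}\lambda,0)}+\frac{|p(k)|^2}{\Delta(2\lambda,2k)}\right].$$

Since $\operatorname{Re}\lambda=O(\varepsilon)$ and $\operatorname{Im}\lambda=\Omega+O(1)$, we have

$$\Delta(2\operatorname{Re}\lambda,0)=\frac{\Omega^2}c(1+O(\varepsilon)),\qquad \operatorname{Re}\partial_\lambda\Delta=2+O(\varepsilon),\qquad \operatorname{Im}\partial_\lambda\Delta=2c\varepsilon+O(\varepsilon^2),$$

$$\operatorname{Re}\Delta(2\lambda,2k)=\Delta_*+O(\varepsilon),\qquad \operatorname{Im}\Delta(2\lambda,2k)=\tfrac32\Omega+O(1).$$

Here $\Delta_*=1+\frac c4-(1+c)(4s^2+2s-2)$, because $\operatorname{Re}p(2k)=(4s^2+2s-2)f$. It follows that

$$\operatorname{Re}\Gamma=-\varepsilon\Big[cf^2+\tfrac19|p(k)|^2(2\Delta_*-3c)\Big]+O(\varepsilon^2)=-\sigma\varepsilon+O(\varepsilon^2).$$

The last equality uses $f^2=\frac12(1-s)|p(k)|^2$. Replacing $k$ by $-k$ gives the same real part.

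*Higher self-interactions.* Consider nonlinear monomials in $a_+,\bar a_+$ alone. If $n_+\ne\pm1$, the resolvent of $L_0$ at $\alpha\cdot\lambda$ is $O(\varepsilon)$. If $n_+=\pm1$, the wavenumber is $\pm k$, and the only other eigenvalue with that wavenumber lies at distance about $2\Omega$. So these coefficients $W_\alpha$ are all $O(\varepsilon)$ for (14).

Every contribution to $\rho_+^j$ in $\Phi_+$ with $j\ge2$ contains such a $W_\alpha$, or a coefficient of $\mathcal H$ of degree at least five. It is therefore $O(\varepsilon)$. The same holds for $\rho_-^j$ in $\Phi_-$.

*Cross-interaction.* Write the first component of $Y$ as $U+\bar U$, where $U$ collects the modes of frequency near $+\Omega$. We have $1/\Delta=-\frac{2i}3\varepsilon+O(\varepsilon^2)$ at $\lambda=2i\Omega+O(1)$, and $1/\Delta=O(\varepsilon^2)$ at $\lambda=O(1)$. Hence the terms of frequency near $\Omega$ that $\mathcal C$ contributes to $\dot U$ are

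$$-\tfrac i3\,DB(\bar U)B(U)+O(\varepsilon). \tag{15}$$

Take $U=a_+e_k+a_-e_{-k}$. The coefficient of $\rho_-$ in $\Phi_+$ is, to leading order, $-\frac i3S(k,0)S(k,-k)=\frac{2i}3fp(k)$. Its real part is $-K$. The coefficient of $\rho_+$ in $\Phi_-$ contains $p(-k)$ in place of $p(k)$, so its real part is $+K$.

*The mixed quintic term.* For (14), $W$ has no quadratic part. Its only cubic coefficients not of size $O(\varepsilon)$ are those of $a_+^2\bar a_-$, $a_-^2\bar a_+$ and their conjugates. By (15), the first contributes to $U$ the term

$$-\frac{i\,S(k,2k)S(k,k)}{6d}\,a_+^2\bar a_-\,e_{3k},$$

where

$$d=2\lambda(k)+\overline{\lambda(-k)}-\lambda(3k)=\tfrac12X_0\big(f+3ig-p(3k)\big)+O(\varepsilon).$$

Only this term can produce $a_+\rho_+\rho_-$ at leading order. It does so by combining with $a_-$ and $\bar a_+$ in (15), with the factor $-\frac i3S(-k,2k)S(3k,-k)$. The coefficient of $\rho_+\rho_-$ in $\operatorname{Re}\Phi_+$ is thus $\beta+O(\varepsilon)$, where

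$$\beta=\frac{2|p(k)|^2}{9X_0}\operatorname{Re}\Theta,\qquad \Theta=\frac{S(k,2k)\,S(3k,-k)}{f+3ig-p(3k)}.$$

For $\Phi_-$ the number $\Theta$ is conjugated, so $\beta$ is the same.

**Lemma 3.** *For $0\le s\le0.42$ and every $c>0$, we have $\sigma>\frac12|\beta|R$.*

**Step 4: stable states of the normal form.** Return to the original amplitudes $r_\pm=\rho_\pm/\varepsilon$. Equation (13) gives

$$\dot r_\pm=2r_\pm G_\pm,\qquad G_\pm=\mu_\pm+\operatorname{Re}\Phi_\pm(\varepsilon r_+,\varepsilon r_-).$$

By Steps 2 and 3, on bounded sets,

$$\frac{\partial G_\pm}{\partial r_\mp}=\mp K\varepsilon+O(\varepsilon^2),\qquad \frac{\partial G_\pm}{\partial r_\pm}=-\varepsilon^2(\sigma-\beta r_\mp)+O(\varepsilon^{5/2}). \tag{16}$$

On the axis $r_\mp=0$, in the larger range $\varepsilon r_\pm=o(1)$,

$$\frac{\partial G_\pm}{\partial r_\pm}=-\sigma\varepsilon^2(1+o(1)),\qquad G_\mp=\mu_\mp\pm K\varepsilon r_\pm(1+o(1)). \tag{17}$$

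Recall from (8) that $\mu_+-\mu_-=KR\varepsilon+O(\varepsilon^2)$.

In case (0), every eigenvalue of $\mathcal L$ has negative real part, and we are done.

In case (W), (17) gives an equilibrium $r_+=\nu_+(1+o(1))$, $r_-=0$. Its radial exponent is $-2\sigma\varepsilon^2r_+(1+o(1))$. The growth rate of $a_-$ there is $G_-=K\varepsilon(r_+-R+o(1))<0$.

In case (E), we get $r_-=\nu_-(1+o(1))$, $r_+=0$ in the same way. The radial exponent is negative, and $G_+=-K\varepsilon\big(r_-(1+o(1))-R\big)<0$.

In case (S), the map $(G_+,G_-)/\varepsilon$ is $O(\varepsilon)$-close in $C^1$ to the invertible affine map

$$(r_+,r_-)\mapsto(\mu_+/\varepsilon-Kr_-,\ \mu_-/\varepsilon+Kr_+).$$

It therefore has a zero at the location stated in the Theorem. To see that this zero is positive, use (16) to write $G_\pm=0$ as

$$\sigma\varepsilon^2\big(\nu_\pm-r_\pm+O(\delta)\big)=\pm K\varepsilon\,(1+O(\varepsilon))\,r_\mp.$$

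Substituting $r_\pm=R-r_\mp+O(\varepsilon)$ gives

$$K(1+O(\varepsilon))\,r_\mp=\pm\sigma\varepsilon\big(\nu_\pm-R+O(\delta)\big).$$

Both $r_\pm$ are thus at least a positive multiple of $\varepsilon$.

The Jacobian $M$ at this zero has $\|M\|=O(\varepsilon)$ and

$$\det M=4K^2\varepsilon^2r_+r_-(1+O(\varepsilon)),$$

$$\operatorname{tr}M=-2\varepsilon^2(\sigma R-2\beta r_+r_-)+O(\varepsilon^{5/2})\le-2\varepsilon^2R\big(\sigma-\tfrac12|\beta|R\big)+O(\varepsilon^{5/2}).$$

The determinant is at least a positive multiple of $\varepsilon^3$. By Lemma 3, the trace is at most a negative multiple of $\varepsilon^2$. By the Cayley–Hamilton identity, the quadratic form $(\det M)|\xi|^2+|M\xi|^2$ has derivative $2(\operatorname{tr}M)|M\xi|^2$ along $\dot\xi=M\xi$. Moreover $|M\xi|\ge(\det M)|\xi|/\|M\|$.

In each of (W), (S) and (E), the normal form (13) therefore has an invariant circle or torus with the following property. The transverse linearization contracts at rate at least $\varepsilon^{N_0}$, in a Euclidean norm within a factor $\varepsilon^{-N_0}$ of the standard one. The exponent $N_0$ does not depend on $N$.

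**Step 5: return to the full system.** We apply Lemma 2 twice.

First, let $z$ be the critical eigencoordinates of $Y$. Let $\xi$ consist of the other eigencoordinates and of $V$ divided by a large fixed constant, so that the term $L_2Y$ becomes small. Restrict (12) to a small fixed ball, rescale it to unit size, and cut off the small terms radially in $z$. Lemma 2 with $n=N+1$ gives an attracting four-dimensional graph, whose size and derivative bounds do not depend on $J$.

This graph agrees with the image of $W$ through degree $N$. Indeed, $\xi-\psi(z)$ obeys a homogeneous linear equation whose matrix at the origin has spectrum in $\operatorname{Re}\lambda\le-\gamma$. If $\xi-\psi(z)$, evaluated on $W(a)$, had a lowest-order term of degree at most $N$, some $\alpha\cdot\lambda$ would be an eigenvalue of that matrix. This is impossible, because $\operatorname{Re}(\alpha\cdot\lambda)=O(\varepsilon)$.

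We may thus use $a$ as a coordinate on the graph, through the $z$-component of $W(a)$. The flow is (13) plus a remainder whose $j$th derivatives are $O(\Omega|a|^{N+1-j})$ for $j\le2$. The sets found in Step 4 have $|a|=O(\varepsilon^{\eta/2})$. Near them, the remainder is smaller in $C^2$ than any prescribed power of $\varepsilon$, once $N$ is large enough.

Second, let $z$ be the phases of the nonzero amplitudes, and let $\xi$ be the transverse coordinates, normed as in Step 4. Rescale $\xi$ by $\varepsilon^{N_1}$ and time by $\varepsilon^{N_0}$. Passing to polar coordinates and changing norm cost only fixed powers of $\varepsilon$. Choose $N_1$ large, and then $N$ large. All terms other than the constant frequencies and the transverse linear part are then $o(1)$ in $C^2$.

Lemma 2 now gives an attracting invariant circle or torus. By the last assertion of that lemma, it is asymptotically stable for Eqs. (2)–(3). The circle is a periodic orbit, since $\dot\theta_\pm\ne0$. Equation (9) follows from $u=2\delta^{-1}\operatorname{Re}(a_+e_k+a_-e_{-k})+O(\delta^{-1}|a|^2)$.

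Finally, every construction commutes with the shift $m\mapsto m+1$, $n\mapsto n+J$. The shift therefore preserves the periodic orbit and acts on it as a time translation. ∎

## 4. Discussion

Under condition (4), each of the main observations of Frank *et al.* [2014] has a proved counterpart that holds for unbounded $F$. There is a window of $J$ with stable waves, and it moves to larger $J$ as $F$ grows. The waves are about five sites long, and the edges of the window oscillate with $I$, by (11). Up to bounded errors, $h$ and $J$ enter the edges only through $h^2J$.

The mechanism differs from that of Eq. (1). The slow variables and the block means of the fast variables form an oscillator of frequency $\Omega$. This oscillator supports waves in both directions, with almost equal growth rates. The westward wave grows slightly faster, but it passes energy to the eastward wave. To leading order, (16) is a Lotka–Volterra system in which the westward wave is the prey. Standing waves are its coexistence state, and Lemma 3 shows that this neutral state is stabilized at the next order.

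Modulated waves near a Hopf bifurcation with weakly broken reflection symmetry are known from van Gils & Mallet-Paret [1986] and Crawford & Knobloch [1988]. Here the advection has no reflection symmetry, and the near-coincidence of the two growth rates comes from the coupling to the fast variables.

Condition (4) is sharp for case (0) and for the reduction to two waves. A fast Fourier mode with wavenumber $q=2\pi\ell/J$, $0<\ell<J$, has zero block sums. It is therefore an exact eigenvector of the linearization, with eigenvalue $c(hXp(-q)-1)$. If $h(1+c)>\frac89f$ and $J$ is large, some such mode is unstable throughout the strip (6).

The exclusion of $I=6$ and $7$ is also necessary when $c=10$. The computation of $\Gamma$ still applies, but (5) gives $\sigma<0$. The first Hopf bifurcation is then subcritical for large $J$, in contrast to Eq. (1). For $I=12$, two wavenumbers tie and we have not analysed their interaction.

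Our stability statements are local, and we give no explicit bound on how large $F$ must be. We do not decide whether the flow on the torus is quasiperiodic or locked. The particular waves computed by Frank *et al.* at $h=1$ carry bursts of fast activity, and proving their stability remains open.

## Appendix

**Proof of Lemma 1.** The maximizer minimizes $|s-\frac14|$. For $I\ge19$, some grid point lies within $\pi/19<0.166$ of $\arccos\frac14$, so $0.08<s<0.42$. For $I=4,5,8,9,10,11,13,\dots,18$, inspection gives the unique values

$$\frac k{2\pi}=\tfrac14,\ \tfrac15,\ \tfrac14,\ \tfrac29,\ \tfrac15,\ \tfrac2{11},\ \tfrac3{13},\ \tfrac3{14},\ \tfrac15,\ \tfrac3{16},\ \tfrac4{17},\ \tfrac29,$$

all with $0\le s<0.42$.

A tie for $I\ge19$ would give $2\cos k+2\cos k'=1$. Every Galois conjugate of $2\cos k$ would then be at least $-1$. Let $n$ be the order of $e^{ik}$. Take $j=(n-1)/2$ if $n$ is odd, $j=n/2-1$ if $4\mid n$, and $j=n/2-2$ otherwise. Then $j$ is prime to $n$, and $2\cos(2\pi j/n)<-1$ unless $n\in\{1,3,4,6,10\}$. None of these orders gives $0.08<s<0.42$. ∎

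**Proof of Lemma 2.** Given $\psi$ with $\|\psi\|_{C^{n+1}}\le1$, let $z(t)$ solve $\dot z=\omega+D_1z+\varphi(z,\psi(z))$ with $z(0)=z_0$. Define

$$\psi^*(z_0)=\int_{-\infty}^0e^{-tD_2}\,\chi\big(z(t),\psi(z(t))\big)\,dt.$$

The map $e^{tD_1}$ is an isometry. By Gronwall's inequality, the derivatives of $z(t)$ in $z_0$ up to order $n+1$ are $O(e^{C\eta_0|t|})$, with $C$ depending only on $n$. The same bound holds for the Lipschitz constant of $z(t)$ as a function of $\psi\in C^0$. Also $\|e^{-tD_2}\|\le e^{-\gamma|t|}$ for $t\le0$.

For small $\eta_0$, the map $\psi\mapsto\psi^*$ therefore preserves the unit ball of $C^{n+1}$ and contracts in $C^0$. Its limit is a $C^n$ function with invariant graph.

The set $\{|\xi|\le1\}$ is forward invariant, and $e=\xi-\psi(z)$ satisfies $\frac d{dt}|e|\le-(\gamma-C\eta_0)|e|$. This gives attraction and maximality. For the last assertion, add a large multiple of $|e|$ to a smooth Lyapunov function for the flow on the graph. ∎

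**Proof of Lemma 3.** We have $\frac12|\beta|R\le\frac1{18}|p(k)|^2\cdot3c|\Theta|/f$ and $3-2s-4s^2>0$. By (5), it suffices to prove

$$3|\Theta|/f\le12-17s-16s^2.$$

Here $1.137\le k\le\pi/2$, so $\cos\frac{9k}2\ge0.39$ and $\cos\frac k2\ge0.7$. Hence

$$|S(k,2k)|^2=4s^2+2+2s-8s\cos\tfrac k2\cos\tfrac{9k}2\le2+4s^2<1.65^2.$$

Next,

$$|S(3k,-k)|\le2|8s^4-8s^2+1|+2(1-2s^2).$$

With $\alpha=3k-\pi\in(0,\pi/2]$, we have $\operatorname{Im}p(3k)=\sin2\alpha-\sin\alpha<0.37$. The denominator of $\Theta$ thus has modulus at least $3g-0.37$, and $g$ increases with $s$ on our range. These estimates give the following bounds.

| Range of $s$ | $\lvert S(3k,-k)\rvert\le$ | $3g-0.37\ge$ | $f\ge$ | $3\lvert\Theta\rvert/f\le$ | $12-17s-16s^2\ge$ |
|---|---|---|---|---|---|
| $[0,\,0.2]$ | 4 | 2.63 | 1 | 7.53 | 7.96 |
| $[0.2,\,0.35]$ | 3.23 | 3.74 | 1.10 | 3.89 | 4.09 |
| $[0.35,\,0.42]$ | 1.84 | 4.40 | 1.06 | 1.96 | 2.03 |

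The required inequality holds in each row. ∎
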